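\documentclass[]{elsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\set}[1]{\{#1\}}

\newenvironment{proof}{\par \noindent \textbf{Proof.}
}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\par \noindent \textbf{Proof of #1.}
}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}


\begin{document}

\begin{frontmatter}

\title{Every uniformly recurrent morphic word\\ is characterized by pattern avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  An infinite word $w$ is characterized by a set of forbidden patterns
  and factors if $w$ avoids this set and every bi-infinite word that
  avoids it has the same factors as $w$. Thue found the first
  characterizations of morphic words in 1912, and others have since been
  found one word at a time. We prove that every aperiodic uniformly
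  recurrent morphic word is characterized by one doubled pattern and
  finitely many factors. We also construct one pattern whose recurrent
  avoiders over the smallest possible alphabet are exactly the morphic
  preimages of $w$. Conversely, a finite set of patterns and factors
  that is avoided by a word of linear complexity is avoided by a
  uniformly recurrent morphic word. Hence a word of linear complexity
  has a finite characterization if and only if it has the same factors
  as a uniformly recurrent morphic word.
\end{abstract}

\end{frontmatter}

\journal{}

%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%

Any non-empty finite word $p$ can be read as a \emph{pattern}, and its
letters are then called \emph{variables}. All our morphisms are
non-erasing. A word $x$ \emph{encounters} $p$ if $h(p)$ is a factor of
$x$ for some morphism $h$, and \emph{avoids} $p$ otherwise. The
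avoidability index $\lambda(p)$ is the least number of letters of an
infinite word avoiding $p$. A pattern is \emph{doubled} if none of its
variables occurs exactly once. A word is \emph{recurrent} if each of its
factors occurs infinitely often, and \emph{uniformly recurrent} if each
occurs with bounded gaps. An infinite word is \emph{morphic} if it is a
morphic image of a fixed point obtained by iterating a morphism on a
letter. Background can be found in~\cite{Lothaire}.

Ochem and Pinlou~\cite{OP} showed by counting that long doubled patterns
are avoidable over two or three letters, and Ochem~\cite{O16} showed that
three letters suffice for all doubled patterns. Counting succeeds when
avoiding words are plentiful. We study the opposite situation, in which
the constraints leave a single word. A set $S$ of forbidden patterns and
forbidden factors \emph{characterizes} an infinite word $w$ over $\Sigma$
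if $w$ avoids $S$ and every bi-infinite word over $\Sigma$ that avoids
$S$ has the same factors as $w$. Let $b_3$ be the fixed point of
$0\mapsto012$, $1\mapsto02$, $2\mapsto1$, and let $b_4$ be the fixed point
of $0\mapsto01$, $1\mapsto21$, $2\mapsto03$, $3\mapsto23$.

\begin{theorem}[\cite{Thue,BMT,OR}]\label{known}
\leavevmode
\begin{itemize}
\item[(a)] $\set{AAA,ABABA}$ characterizes the Thue--Morse word, and
  $\set{AA,010,212}$ characterizes $b_3$.~\cite{Thue}
\item[(b)] Up to renaming letters, every recurrent word over four letters
  that avoids $ABDACEBAFCAGCB$ has the same factors as $b_4$.~\cite{BMT}
\item[(c)] Up to renaming letters, every recurrent word over three letters
  that avoids $ABCABDBCBEAC$ has the same factors as $b_3$.~\cite{OR}
\end{itemize}
\end{theorem}

Many other morphic words have been characterized, each by its own
argument and often with a computer~\cite{BO15,BO23,Currie}. The general
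question, which to our knowledge goes back to Pytheas Fogg
(see~\cite{BO15}), is which morphic words have a finite characterization.

We show that both kinds of statement in Theorem~\ref{known} hold in
general. An infinite word $y$ is a \emph{preimage} of $w$ if, for some
morphism $h$, every factor of $h(y)$ is a factor of $w$. The \emph{rank}
of $w$ is the least number of letters of a preimage of $w$.

\begin{theorem}\label{main}
Let $w$ be an aperiodic uniformly recurrent morphic word over $\Sigma$.
\begin{itemize}
\item[(a)] There are a doubled pattern $p$ and a finite set
  $F\subseteq\Sigma^*$ such that $\set{p}\cup F$ characterizes $w$.
\item[(b)] Let $k$ be the rank of $w$. There is a pattern $p$ with
  $\lambda(p)=k$ such that a recurrent infinite word over a $k$-letter
  alphabet avoids $p$ if and only if it is a preimage of $w$. These words
  have only finitely many sets of factors, each being that of a uniformly
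  recurrent morphic word.
\end{itemize}
\end{theorem}

Uniform recurrence is necessary in Theorem~\ref{main}.(a), because for
every $w$ some uniformly recurrent bi-infinite word has all its factors in
$w$. Periodic words are characterized by forbidden factors alone. So the
question has a complete answer: \emph{a morphic word has a finite
characterization if and only if it is uniformly recurrent}. The pattern
cannot be dropped, since a finite set of factors avoided by an infinite
word is avoided by a periodic word. Theorem~\ref{main}.(b) is also tight,
since a preimage of $w$ avoids every pattern that $w$ avoids. If $w$ is
binary, then $k=2$ and $w$ itself is among the avoiders. For instance, by
Theorem~\ref{known}.(a), one pattern singles out the Thue--Morse word
among recurrent binary words, up to equality of the sets of factors.

Our second result goes in the other direction. Let $C_x(n)$ be the number
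of factors of length $n$ of $x$. We say that $x$ has \emph{low complexity}
if $\liminf C_x(n)/n<\infty$.

\begin{theorem}\label{converse}
If a finite set of patterns and factors is avoided by an infinite word of
low complexity over $\Sigma$, then it is avoided by a uniformly recurrent
morphic word over $\Sigma$.
\end{theorem}

Cassaigne~\cite{Cassaigne} conjectured that every avoidable pattern $p$ is
avoided by a morphic word over $\lambda(p)$ letters. Ochem~\cite{O26b}
recently disproved this. By Theorem~\ref{converse}, all the avoiders of a
counterexample over $\lambda(p)$ letters have superlinear complexity.
Uniformly recurrent morphic words have linear complexity
(Lemma~\ref{lr}), so our two theorems give the following.

\begin{corollary}\label{iff}
An infinite word has the same factors as a uniformly recurrent morphic
word if and only if it has low complexity and is characterized by a finite
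set of patterns and factors.
\end{corollary}

Section~\ref{sec:prelim} collects facts on return words. In
Section~\ref{sec:finite} we characterize $w$ with finitely many patterns.
In Section~\ref{sec:single} we merge them into one, which proves
Theorem~\ref{main}.(a). Sections~\ref{sec:nofactor} and~\ref{sec:low}
contain the proofs of Theorems~\ref{main}.(b) and~\ref{converse}.

%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%

Finite and infinite words are indexed from $0$. We write $x[i,j)$ for the
factor of $x$ at positions $i,\dots,j-1$, and $\hat u$ for the word $u$
without its last letter. Equalities between bi-infinite words are
understood up to a shift.

Let $v$ be an infinite word. A finite word is \emph{$v$-legal} if it is a
factor of $v$. A word is \emph{$(v,N)$-legal} if its factors of length at
most $N$ are $v$-legal. A bi-infinite word is $v$-legal if it is
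$(v,N)$-legal for every $N$.

\begin{lemma}[\cite{Durand13,DHS}]\label{lr}
An aperiodic uniformly recurrent morphic word $v$ is a letter-to-letter
image of a fixed point of a primitive morphism. Moreover, there is an
integer $K$ such that for every $\ell\ge1$:
\begin{itemize}
\item[(a)] every factor of $v$ of length $K\ell$ contains every factor of
  $v$ of length $\ell$;
\item[(b)] two occurrences in $v$ of a word of length $\ell$ start at least
  $\ell/K$ positions apart. In particular, $v$ has no $(K+2)$-th power.
\end{itemize}
\end{lemma}

Let $t$ be a non-empty factor of such a word $v$. A \emph{return word} to
$t$ is a word $r$ such that $rt$ is a factor of $v$ with exactly two
occurrences of $t$, as a prefix and as a suffix. By Lemma~\ref{lr},
$|t|/K\le|r|\le K|t|$. Number the return words $1,2,\dots$ in any order,
and let $\theta_t$ be the morphism that maps $i$ to the $i$-th one. The
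suffix of $v$ starting at the first occurrence of $t$ is the image under
$\theta_t$ of the \emph{derived word} $D_t(v)$.

By induction on $|u|$, the occurrences of $t$ in $\theta_t(u)t$ start
exactly at the $|u|+1$ boundaries of the blocks of $\theta_t(u)$. This
gives the following standard properties~\cite{Durand98}.
\begin{itemize}
\item[(R1)] $\theta_t$ is injective on finite, infinite and bi-infinite
  words. A finite word $u$ is $D_t(v)$-legal if and only if $\theta_t(u)t$
  is $v$-legal. A bi-infinite word $y$ is $D_t(v)$-legal if and only if
  $\theta_t(y)$ is $v$-legal.
\item[(R2)] For $N$ large, every $(v,N)$-legal bi-infinite word has the
  form $\theta_t(y)$.
\item[(R3)] If $r$ is non-empty and $rt$ is a factor of $v$ that starts
  with $t$, then $r=\theta_t(u)$ for a word $u$ with
  $1\le|u|\le K|r|/|t|$.
\end{itemize}

The next lemma is due to Durand~\cite{Durand98} for prefixes; see Holton
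and Zamboni~\cite{HZ} for arbitrary factors. We recall the argument.

\begin{lemma}\label{derived}
As $t$ ranges over the non-empty factors of $v$, there are only finitely
many words $D_t(v)$.
\end{lemma}

\begin{proof}
Write $v=\pi(e)$, where $e=e_0e_1\cdots$ is fixed by a primitive morphism
$\zeta$. By primitivity, there is a constant $C$ such that for every $t$,
some $j$ satisfies $(K+1)|t|\le|\pi\zeta^j(a)|\le C|t|$ for all letters
$a$. For a factor $ab$ of $e$, consider the occurrences of $t$ that start
in the first block of $\pi\zeta^j(a)\,\pi\zeta^j(b)$. The return words
starting there can be read in these two blocks. Let $g(ab)$ be the list of
their numbers. Then $|g(ab)|\le KC+1$ and
$D_t(v)=g(e_0e_1)g(e_1e_2)\cdots$. So the number of return words is
bounded, and there are finitely many possible maps $g$.
\end{proof}

From now until the end of Section~\ref{sec:nofactor}, $w$ is as in
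Theorem~\ref{main}.

\begin{lemma}\label{structure}
There is a prefix $t$ of $w$ such that $\varphi=\theta_t$, the word
$d=D_t(w)$, and the alphabet $\Gamma$ of $d$ have the following properties.
\begin{itemize}
\item[(a)] There are a morphism $\sigma$ with $\sigma(d)=d$ and a prefix
  $s$ of $d$ containing every letter of $\Gamma$, such that $\sigma(a)$
  starts with $s$ for every $a\in\Gamma$.
\item[(b)] For every $M$ there is $N$ such that every $(w,N)$-legal
  (resp.\ $(d,N)$-legal) bi-infinite word equals $\varphi(y)$ (resp.\
  $\sigma(y)$) for a $(d,M)$-legal word $y$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{derived}, infinitely many prefixes of $w$ have the same
derived word $d$. Let $t$ be one of them, and let $s$ be a prefix of $d$
containing every letter. Let $t'$ be another one, with
$|t'|\ge K|\varphi(s)t|$. By (R3), $\theta_{t'}=\varphi\sigma$ for some
morphism $\sigma$. Then $\varphi\sigma(d)=w=\varphi(d)$, so $\sigma(d)=d$.
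A return word to $t'$ has length at least $|\varphi(s)t|$, so it starts
with the prefix $\varphi(s)t$ of $w$. This gives (a).

By (R2), a $(w,N)$-legal word has the form $\varphi(y)$ when $N$ is large.
If $x$ is $(d,N)$-legal, then $\varphi(x)$ is $(w,N)$-legal, so
$\varphi(x)=\theta_{t'}(y)$ and $x=\sigma(y)$. By (R1), applied to $t$ and
$t'$, the word $y$ is $d$-legal whenever $\varphi(y)$ is $w$-legal or
$\sigma(y)$ is $d$-legal. Now (b) follows by compactness.
\end{proof}

The word $d$ is again aperiodic, uniformly recurrent and morphic. We fix
$K$ so that Lemma~\ref{lr} holds for both $w$ and $d$. The terms
\emph{legal} and \emph{$N$-legal} will refer to $w$ for words over
$\Sigma$, and to $d$ for words over $\Gamma$.

%%%%%%%%%%%%%%%%%%%%%
\section{Finitely many patterns}\label{sec:finite}
%%%%%%%%%%%%%%%%%%%%%

Our patterns will be words over $\Gamma$ that are locally legal but not
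legal. To see that $w$ avoids them, we must show that no morphism can
repair such a word. Call a morphism $h$ from $\Gamma^*$ to $\Gamma^*$ or
$\Sigma^*$ \emph{faithful} if there is $M$ such that, for every $M$-legal
bi-infinite word $y$, if $h(y)$ is legal then $y$ is legal. The next lemma
is in the spirit of Durand's theorem that endomorphisms of linearly
recurrent subshifts are invertible~\cite{Durand00}.

\begin{lemma}\label{faithful}
Every morphism from $\Gamma^*$ to $\Gamma^*$ or $\Sigma^*$ is faithful.
\end{lemma}

\begin{proof}
A morphism that maps a legal word $u$ to an illegal word is faithful,
because for $M$ large every $M$-legal bi-infinite word contains $u$. So we
only consider morphisms that preserve legality.

First let $f:\Gamma^*\to\Gamma^*$, and take return words in $d$. Put
$t_n=f^n(s)$. The word $f^n\sigma(a)\,t_n=f^n(\sigma(a)s)$ is legal and
starts with $t_n$. Since $s$ contains every letter, we have
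$|f^n\sigma(a)|\le|\sigma(a)|\,|t_n|$. By (R3),
\[
f^n\sigma=\theta_{t_n}g_n\qquad\text{with }|g_n(a)|\le K|\sigma(a)|
\text{ for all }a\in\Gamma.
\]
By Lemma~\ref{derived}, there are $m<n$ with $D_{t_m}(d)=D_{t_n}(d)$ and
$g_m=g_n=g$. Since $f^{n-m}(t_m)=t_n$, property (R3) also gives a morphism
$e$ such that $f^{n-m}\theta_{t_m}=\theta_{t_n}e$. Thus
\[
\theta_{t_n}eg=f^{n-m}\theta_{t_m}g=f^n\sigma=\theta_{t_n}g,
\]
and so $eg=g$. By uniform recurrence, the word $\theta_{t_m}g(d)=f^m(d)$
contains every factor of $d$. So every letter of $D_{t_m}(d)$ occurs in
some $g(a)$. As $e$ is non-erasing and fixes each $g(a)$, it is the
identity. Therefore
\[
f^{n-m}\theta_{t_m}=\theta_{t_n}.
\]
Let $y$ be $M$-legal with $M$ large, so that $y=\theta_{t_m}(y')$ by (R2).
If $f(y)$ is legal, then so is $f^{n-m}(y)=\theta_{t_n}(y')$. By (R1), $y'$
is $D_{t_n}(d)$-legal. It is thus $D_{t_m}(d)$-legal, and $y$ is legal.

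Now let $h:\Gamma^*\to\Sigma^*$, and recall that $\varphi=\theta_t$. For
$j$ large, $h\sigma^{j-1}(s)$ has a prefix $\alpha t$. Then
$h\sigma^j(a)=\alpha r_a$ for every $a\in\Gamma$, where $r_a\alpha t$ is
legal and starts with $t$. By (R3), $r_a\alpha=\varphi f(a)$ for a morphism
$f:\Gamma^*\to\Gamma^*$. So $h\sigma^j(y')=\varphi f(y')$ for every
bi-infinite word $y'$. Let $M_f$ witness that $f$ is faithful. By
Lemma~\ref{structure}.(b), for $M$ large, every $M$-legal word $y$ equals
$\sigma^j(y')$ with $y'$ being $M_f$-legal. If $h(y)$ is legal, then $f(y')$
is legal by (R1). Hence $y'$ and $y$ are legal.
\end{proof}

We next remove the dependence of $M$ on the morphism.

\begin{lemma}\label{uniform}
There is $M\ge2$ such that every bi-infinite word over $\Gamma$ that is
$M$-legal but not legal has a factor which, read as a pattern, is avoided
by $w$.
\end{lemma}

\begin{proof}
Consider the pairs $(D,g)$, where $D$ is a derived word of $w$ and $g$ is a
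morphism from $\Gamma^*$ to the words over the alphabet of $D$, with
$|g(a)|\le K|\sigma(a)|$ for all $a$. There are finitely many. For each
pair, choose $t'$ with $D=D_{t'}(w)$ and apply Lemma~\ref{faithful} to
$\theta_{t'}g$. We get a constant $M_0$ such that, for all the pairs, an
$M_0$-legal word $y'$ is legal whenever $g(y')$ is $D$-legal. We may assume
that $M_0$-legal bi-infinite words contain every letter.

Choose $M$ so that every $M$-legal word $y$ equals $\sigma(y')$ with $y'$
being $M_0$-legal. Suppose that $w$ encounters every factor of $y$. For
each $n$, some morphism $h_n$ maps the factor $\sigma(y'[-n,n))\,s$ of $y$
to a legal word. Put $t_n=h_n(s)$. Once $y'[-n,n)$ contains every letter,
(R3) gives $h_n\sigma=\theta_{t_n}g_n$ with $|g_n(a)|\le K|\sigma(a)|$, as
in the previous proof. By (R1), $g_n(y'[-n,n))$ is $D_{t_n}(w)$-legal. The
pair $(D_{t_n}(w),g_n)$ takes some value $(D,g)$ infinitely often. Then
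$g(y')$ is $D$-legal, so $y'$ and $y$ are legal.
\end{proof}

\begin{lemma}\label{list}
There are $q\ge2$ and $2$-legal words $v_1,\dots,v_m$ of length $3q$ over
$\Gamma$, with middle thirds $u_1,\dots,u_m$, such that:
\begin{itemize}
\item[(a)] $w$ avoids the patterns $\hat u_1,\dots,\hat u_m$;
\item[(b)] for every $j_0$ there is $N$ such that every bi-infinite word
  over $\Sigma$ that is $N$-legal but not legal equals
  $\varphi\sigma^j(y)$, where $j\ge j_0$ and some $v_i$ is a factor of $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $M$ from Lemma~\ref{uniform}. Take $M'$ such that every $M'$-legal
word over $\Gamma$ is the image under $\sigma$ of an $M$-legal word. The
set $Z$ of $M$-legal words $y\in\Gamma^{\mathbb Z}$ such that $y[0,M')$ is
illegal is compact. By Lemma~\ref{uniform}, there is thus $R\ge1$ such that
$w$ avoids $y[-R,R)$ for every $y\in Z$. Put $q=2R+1$, and let the $v_i$ be
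the words $y[-R-q,R+1+q)$ with $y\in Z$. Then (a) holds.

For $N$ large, an $N$-legal word $x$ equals $\varphi\sigma^j(y)$ with
$j=j_0$ and $y$ being $M$-legal. As long as $y$ is $M'$-legal, we can
increase $j$ by one and keep $y$ $M$-legal. Since $y$ is $2$-legal and
$|\sigma(a)|\ge2$ for all $a$, the word $\varphi\sigma^j(y)$ is
$2^j$-legal. So if $x$ is not legal, the process stops. A shift of $y$ is
then in $Z$, which gives (b).
\end{proof}

For every $N$ there is a periodic $N$-legal word, so $m\ge1$. By
Lemma~\ref{list}, the patterns $\hat u_i$ and the illegal words of length
$N$ already characterize $w$.

%%%%%%%%%%%%%%%%%%%%%
\section{A single pattern}\label{sec:single}
%%%%%%%%%%%%%%%%%%%%%

We want one pattern that $w$ avoids and that occurs whenever one of
several given patterns occurs. As in constraint satisfaction, we use a
direct product. The key is to let its coordinates advance at different
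speeds, and to force all the ways of advancing to give the same word.
Ochem recently used gadgets that force equalities in Zimin
words~\cite{O26a}, and gadgets that merge several tests for specially
encoded words~\cite{O26b}. Ours are different, as they have to work in a
given word $w$.

%%%%%%%%%%%%%%%%%%%%%
\subsection{The equality test}
%%%%%%%%%%%%%%%%%%%%%

\begin{lemma}\label{equality}
There is $n_0\ge2$ with the following property. Let $\alpha,\beta$ be
non-empty words and let $r_1,\dots,r_{n_0}$ be words. If all the words
$x_1r_1x_2r_2\cdots x_{n_0}r_{n_0}$ with
$x_1,\dots,x_{n_0}\in\set{\alpha,\beta}$ are factors of $w$, then
$\alpha=\beta$.
\end{lemma}

\begin{proof}
Choose $e$ with $2^e>K^2(e+1)$ and put $n_0=(2e+1)(K+3)$. Suppose that
$\alpha\ne\beta$. Cut the product into $2e+1$ groups of $K+3$ consecutive
terms $x_ir_i$.

We claim that each group has two different values of the same length. This
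is clear if $|\alpha|=|\beta|$. Suppose that $|\alpha|<|\beta|$. The values
that use $\beta$ exactly once have the same length. If they are all equal,
then $\beta r_i\alpha=\alpha r_i\beta$ for $K+2$ consecutive indices $i$.
So $\beta=\alpha z$, where $z$ commutes with each of these words
$r_i\alpha$. They are then all powers of the primitive root of $z$. Their
product is a factor of $w$ and contains a $(K+2)$-th power, a contradiction.

Fix two such values for each group, and let $\ell$ be the largest of their
lengths. A group of length $\ell$ has at least $e$ groups on one side, say
on its right. This gives $2^e$ factors of $w$ with the same length
$T\le(e+1)\ell$ and the same prefix of length $\ell$. By Lemma~\ref{lr},
they all occur in one factor of length $KT$, at positions at least $\ell/K$
apart. Hence $2^e\le K^2T/\ell\le K^2(e+1)$, a contradiction.
\end{proof}

A \emph{test} for two patterns $\xi,\xi'$ is the set of all words
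$x_1\eta_1\cdots x_{n_0}\eta_{n_0}$ with $x_i\in\set{\xi,\xi'}$, for some
fixed words $\eta_i$. If a pattern $p$ has every word of a test as a
factor and $h(p)$ is a factor of $w$, then $h(\xi)=h(\xi')$.

%%%%%%%%%%%%%%%%%%%%%
\subsection{The grid}
%%%%%%%%%%%%%%%%%%%%%

Let $V_1,\dots,V_m$ be words and let $J\ge2$. A \emph{point} is an integer
vector $z$ with $0\le z_i\le|V_i|$ for all $i$. There is a \emph{step} from
$z$ to $z'$ if $1\le z'_i-z_i\le J$ for all $i$. Its \emph{label} is the
tuple $(V_1[z_1,z'_1),\dots,V_m[z_m,z'_m))$. There is a path from $z$ to
$z'$ as soon as
\begin{equation}\label{slope}
0<\max_i(z'_i-z_i)\le J\min_i(z'_i-z_i),
\end{equation}
since we can then use $\min_i(z'_i-z_i)$ steps. A path from $0$ to
$(|V_1|,\dots,|V_m|)$ is \emph{full}.

We use the labels of the steps as variables, so that the label of a path
is a pattern. The morphism $\pi_i$ that keeps the $i$-th coordinate maps
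the label of every full path to $V_i$. A \emph{basic pair} consists of the
labels of two paths, possibly equal, that have the same ends and one or two
steps each.

\medskip

\textbf{Example:} Take $V_1=AAA$, $V_2=ABABA$ and $J=2$. Put $X=(A,AB)$,
$Y=(A,A)$ and $Z=(A,BA)$. The full paths have labels $XXY$, $XYZ$ and
$YZZ$. The basic pair $(XY,YZ)$ leads from each of them to the next.

\begin{lemma}\label{paths}
Let $h$ be a morphism such that $h(\xi)=h(\xi')$ for every basic pair
$(\xi,\xi')$. Then the labels of any two paths with the same ends have the
same image under $h$.
\end{lemma}

\begin{proof}
First suppose that both paths have $n$ steps. If they differ, then in some
coordinate their successive values $P_0,\dots,P_n$ and $Q_0,\dots,Q_n$
satisfy, say, $\max_j(P_j-Q_j)>0$. Take a maximal interval of indices on
which this maximum is reached. The increment of $P$ that enters the
interval is larger than $1$, and the one that leaves it is smaller than
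$J$. Let $j$ be the first index of the interval with $P_{j+1}-P_j<J$. Then
$P_j-P_{j-1}>1$, so we may decrease $P_j$ by one. This changes two
consecutive steps, preserves the image, and brings the paths closer. We
conclude by induction.

Now suppose that the paths have $n$ and $n'>n$ steps. In each coordinate
the total increase lies between $n+1$ and $nJ$. So there is a path with $n$
steps and the same ends whose first step increases every coordinate by at
least $2$. Splitting this step gives a path with $n+1$ steps and the same
image. We conclude by induction on $n'-n$.
\end{proof}

\begin{lemma}\label{product}
Suppose that $V_i=V'_iU_iV''_i$ for each $i$, where:
\begin{itemize}
\item every point $z$ with $|V'_i|\le z_i\le|V'_iU_i|$ for all $i$ lies on
  a full path;
\item some letter occurs $K+2$ times among the first $J$ letters of $U_i$.
\end{itemize}
Let $h$ be as in Lemma~\ref{paths}, and suppose that $h$ maps the label of
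a full path to a factor $W$ of $w$. Then $w$ encounters $\hat U_i$ for some
$i$.
\end{lemma}

\begin{proof}
Shift the coordinates so that the points of the first condition form the
box $0\le z_i\le|U_i|$. For $z$ in the box, let $c(z)$ be the length of the
image of a path from the origin of the grid to $z$. By Lemma~\ref{paths},
$c$ is well defined, and every full path has image $W$. So for every step
in the box, from $z$ to $z'$ and with label $b$, we have
\begin{equation}\label{position}
h(b)=W[c(z),c(z')).
\end{equation}
In each coordinate $i$, call \emph{marks} $K+2$ positions below $J$ that
carry the same letter of $U_i$.

Let $G$ be the set of points of the box with $z_i<|U_i|$ for all $i$. Let
$e_i$ be the $i$-th unit vector. If $z$ and $z+e_i$ are in $G$, then each
has a step to $z+e_i+(1,\dots,1)$. By~\eqref{position}, $c(z+e_i)-c(z)$
depends only on the labels of these two steps. So it does not change when
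another coordinate is moved from one mark to another. It follows that, in
$G$, moving a coordinate $j$ from a mark $\mu$ to a mark $\mu'$ changes $c$
by an amount that does not depend on the other coordinates. We write this
amount as $c_j(\mu')-c_j(\mu)$.

\emph{Case 1: there is $i$ such that no $c_j$ with $j\ne i$ is injective.}
Say $i=1$. For each $j\ne1$, choose marks $\mu_j<\mu'_j$ with
$c_j(\mu_j)=c_j(\mu'_j)$. Write $\mu=(\mu_j)_{j\ne1}$ and
$\mu'=(\mu'_j)_{j\ne1}$. Then $c(n,\mu)=c(n,\mu')$ for $0\le n<|U_1|$. For
each letter $a$ of $U_1$, put
\[
g(a)=h\bigl((a,U_2[\mu_2,\mu'_2),\dots,U_m[\mu_m,\mu'_m))\bigr).
\]
Apply~\eqref{position} to the step from $(n,\mu)$ to $(n+1,\mu')$, for
$0\le n<|U_1|-1$. It shows that $g$ maps the letter of $U_1$ at position
$n$ to $W[c(n,\mu),c(n+1,\mu))$. Hence $g(\hat U_1)$ is a factor of $W$.

\emph{Case 2: two of the functions, say $c_1$ and $c_2$, are injective.}
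Let $\delta>0$ be the least distance between two values of $c_1$ or between
two values of $c_2$. By symmetry, assume that
$\delta=|c_2(\nu)-c_2(\nu')|$. Let $\mu^*$ be the last mark of the first
coordinate. For each of its $K+1$ other marks $\mu$, let $T_\mu$ be the
image of the label of the step
\[
\text{from }(\mu,\nu,0,\dots,0)\text{ to }(\mu^*,\nu+1,1,\dots,1).
\]
These steps have the same end. So the $K+1$ positive lengths $|T_\mu|$
differ pairwise by at least $\delta$, and $|T_\mu|>K\delta$ for some $\mu$.
Replacing $\nu$ by $\nu'$ does not change the label of the step. Thus
$T_\mu$ has two occurrences in $W$ at distance $\delta$, contrary to
Lemma~\ref{lr}.(b). So this case does not occur.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\subsection{The doubled pattern}
%%%%%%%%%%%%%%%%%%%%%

\begin{proofof}{Theorem~\ref{main}.(a)}
Take $q$, $v_i$ and $u_i$ from Lemma~\ref{list}. Put
$Q=\max_a|\sigma(a)|$. Choose $J\ge2Q$ such that some letter occurs $K+2$
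times in $d[0,J)$. Let $\Delta$ be the set of $m$-tuples of factors of $d$
with lengths between $1$ and $J$. Call $\xi\in\Delta^*$ \emph{admissible}
if every $\pi_i(\xi)$ is a factor of $d$, and \emph{initial} if every
$\pi_i(\xi)$ is a prefix of $d$.

If $\xi$ and $\xi'$ are admissible, then some word $\xi\eta\xi'$ is
admissible, and it can be taken initial if $\xi$ is initial. Indeed, fix an
occurrence of each $\pi_i(\xi)$ in $d$. For $\ell$ large, $\pi_i(\xi')$
occurs after it with a gap of length between $\ell$ and $2\ell$. We get
$\eta$ by cutting each of the $m$ gaps into $\ell$ pieces of length $1$ or
$2$.

Consider the finitely many pairs $(\xi,\xi')$ of admissible words of length
$1$ or $2$ such that $\pi_i(\xi)=\pi_i(\xi')$ for all $i$. For each pair,
choose an admissible word $\xi\eta_1\cdots\xi\eta_{n_0}$. Replacing copies
of $\xi$ by $\xi'$ does not change the projections, so we get a test for
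$(\xi,\xi')$ made of admissible words. Starting from the empty word, join
all the words of all these tests into one initial word $p_0$. Every
$b\in\Delta$ occurs at least twice in $p_0$, because of the test for
$(b,b)$.

Now choose $j_0$ such that the prefix $\sigma^{j_0-1}(s)$ of $d$ is longer
than $2J$ and than every $\pi_i(p_0)$. Every $\sigma^{j_0}(a)$ starts with
this prefix. Put $V_i=\sigma^{j_0}(v_i)$, and let $U_i=\sigma^{j_0}(u_i)$
be its middle part. Then $V_i$ is $2J$-legal and starts with $\pi_i(p_0)$,
and $U_i$ starts with $d[0,J)$.

Let $\ell=\min_a|\sigma^{j_0}(a)|$. Since each $\sigma(a)$ contains every
letter, we have $|\sigma^{j_0}(a)|\le Q\ell$ for all $a$. In the grid of
$V_1,\dots,V_m$, the word $p_0$ labels a path from $0$ to a point whose
coordinates are at most $\ell$. As $3q\ell\le|V_i|\le3qQ\ell$,
condition~\eqref{slope} lets us extend it to a full path. Let $p$ be the
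label of this full path. All its variables are in $\Delta$, so $p$ is
doubled.

Suppose that $h(p)$ is a factor of $w$. Since the $V_i$ are $2J$-legal,
$p_0$ contains a test for every basic pair. So $h$ satisfies the hypothesis
of Lemma~\ref{paths}. In each coordinate, a point of the box of
Lemma~\ref{product} is at distance between $q\ell$ and $2qQ\ell$ from both
ends of the grid. By~\eqref{slope}, it lies on a full path. By
Lemma~\ref{product}, $w$ encounters some $\hat U_i$. This word contains
$\sigma^{j_0}(\hat u_i)$, so $w$ encounters $\hat u_i$, contrary to
Lemma~\ref{list}.(a). Hence $w$ avoids $p$.

Finally, take $N$ from Lemma~\ref{list}.(b) for this $j_0$, and let $F$ be
the set of illegal words of length $N$ over $\Sigma$. A bi-infinite word
that avoids $F$ and is not legal has a factor
$\varphi\sigma^j(v_i)=\varphi\sigma^{j-j_0}\pi_i(p)$, so it encounters $p$.
Thus every bi-infinite word avoiding $\set{p}\cup F$ is legal. By uniform
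recurrence, it has the same factors as $w$.
\end{proofof}

%%%%%%%%%%%%%%%%%%%%%
\subsection{Merging arbitrary patterns}
%%%%%%%%%%%%%%%%%%%%%

For recurrent words we can merge any patterns, but the result need not be
doubled.

\begin{lemma}\label{merge}
Let $u_1,\dots,u_m$ be any patterns avoided by $w$. There is a pattern $p$
avoided by $w$ such that every recurrent word that encounters some $u_i$
encounters $p$.
\end{lemma}

\begin{proof}
With new letters $a_0,\dots,a_{K+3}$, put
$U_i=u_ia_1u_ia_2\cdots u_ia_{K+2}$ and $V_i=a_0U_ia_{K+3}$. Consider the
grid with $J=\max_i|V_i|$. For each basic pair, take a test in which
$\eta_1,\dots,\eta_{n_0}$ are new variables, used in this test only. Let
$p$ consist of all the words of all these tests, separated by new variables
that occur once.

Suppose that $h(p)$ is a factor of $w$. Then $h$ satisfies the hypothesis
of Lemma~\ref{paths}. The variable $(V_1,\dots,V_m)$ occurs in $p$ and
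labels a full path. Every point of the box is one step away from both ends
of the grid. By Lemma~\ref{product}, $w$ encounters some $\hat U_i$, and
hence $u_i$, a contradiction.

Let $x$ be a recurrent word with a factor $g(u_i)$. By recurrence, we can
extend $g$ to the letters $a_j$ so that $g(V_i)$ is a factor of $x$. Map
each label $b$ to $g\pi_i(b)$. The two members of a basic pair then have
the same image, which is a factor of $x$. By recurrence, we can choose the
images of the $\eta_j$ so that the common image of the words of its test is
a factor of $x$. By recurrence again, we can choose the images of the
separating variables so that the image of $p$ is a factor of $x$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{No forbidden factors}\label{sec:nofactor}
%%%%%%%%%%%%%%%%%%%%%

Let $k$ be the least integer such that $w$ encounters arbitrarily long
words over $k$ letters, and let $B$ be an alphabet of size $k$. Let $Y$ be
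the set of bi-infinite words over $B$ all of whose factors are encountered
by $w$. It is non-empty by compactness. For a morphism
$h:B^*\to\Sigma^*$, let $Y_h\subseteq Y$ be the set of bi-infinite words
$y$ such that $h(y)$ is legal.

\begin{lemma}\label{types}
There is a finite set $H$ of morphisms such that $Y=\bigcup_{h\in H}Y_h$.
In particular, $k$ is the rank of $w$.
\end{lemma}

\begin{proof}
By minimality of $k$, there is $R$ such that every word of length $R$ over
$B$ that is encountered by $w$ contains all $k$ letters. Put
$R'=(K+1)R+1$.

Given $h$, let $\ell=\max_a|h(a)|$ and $t_h=w[0,\ell)$. Let $E_h$ be the
set of words $v\in B^{R'}$ such that $h(v)$ is legal. If $av'\in E_h$ with
$a\in B$, then $|h(v')|\ge(K+1)\ell$. So the return words at the
occurrences of $t_h$ that start in $h(a)$ can be read in $h(av')$. Let
$g_h(av')$ be the list of their numbers. It may be empty, and it has length
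at most $K$. By Lemma~\ref{derived}, the \emph{type}
$(D_{t_h}(w),E_h,g_h)$ takes finitely many values. Let $H$ contain one
morphism of each type.

Let $u$ be a word of length $n>2R'$ whose factors of length $R'$ are in
$E_h$. Let $u^*$ be the concatenation of the lists $g_h(u[i,i+R'))$ for
$0\le i\le n-R'$. Then $\theta_{t_h}(u^*)t_h$ is a factor of $h(u)$ that
starts at the first occurrence of $t_h$ and contains $h(u[R',n-R'))$. By
(R1),
\[
h(u)\text{ is legal}\ \Longrightarrow\
u^*\text{ is }D_{t_h}(w)\text{-legal}\ \Longrightarrow\
h(u[R',n-R'))\text{ is legal}.
\]
The hypothesis on $u$ and the middle condition depend only on the type of
$h$. So if $w$ encounters a word $u$ of length $n>2R'$, then
$h(u[R',n-R'))$ is legal for some $h\in H$. For $y\in Y$, one morphism
$h\in H$ works for infinitely many of the words $y[-n,n)$, and then
$y\in Y_h$.

Thus $w$ has a preimage over $k$ letters. It has none over fewer letters,
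since $w$ encounters every factor of a preimage.
\end{proof}

We may assume that $Y_h\ne\emptyset$ for all $h\in H$. We use the defect
theorem of Karhum\"aki, Ma\v{n}uch and Plandowski (see also~\cite{BPR}).

\begin{lemma}[\cite{KMP}]\label{defect}
Let $h:B^*\to\Sigma^*$ be a morphism such that no set $C$ of fewer than
$|B|$ words satisfies $h(B)\subseteq C^*$. Then a non-periodic bi-infinite
word has at most one factorization into blocks $h(a)$, $a\in B$.
\end{lemma}

This applies to every $h\in H$, since such a set $C$ would give a preimage
of $w$ over fewer than $k$ letters.

\begin{proofof}{Theorem~\ref{main}.(b)}
Let $h\in H$, and let $Y'\subseteq Y_h$ be non-empty, closed and
shift-invariant. The shifts of the words $h(y)$, $y\in Y'$, form a closed
shift-invariant set of legal words. By uniform recurrence of $w$, this set
contains every legal bi-infinite word. Lemma~\ref{defect} then gives
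$Y'=Y_h$. So each $Y_h$ is a minimal subshift, and any two of them are
equal or disjoint.

Say that $y\in B^{\mathbb Z}$ is \emph{$n$-close} to $Y_h$ if each of its
factors of length $n$ occurs in a word of $Y_h$. By Lemma~\ref{defect} and
compactness, there is $r$ with the following property. For $h\in H$ and
$y\in Y_h$, the letters of $h(y)$ within distance $r$ of a position
determine whether a block $h(a)$ starts there, and if so they determine
$a$. The same rule applies when $y$ is only $(2r+1)$-close to $Y_h$. Choose
$j_0$ such that $\varphi\sigma^{j_0-1}(s)$ is longer than $2r$ and than
every $h(a)$ with $h\in H$. We claim:
\begin{itemize}
\item[($*$)] if $y$ is $(2r+1)$-close to $Y_h$ and
  $h(y)=\varphi\sigma^j(y')$ with $j\ge j_0$, then $y=\psi(y')$ for some
  morphism $\psi$.
\end{itemize}
Indeed, translate the interval occupied by each block
$\varphi\sigma^j(a)$ by $r$ positions to the right. The translated
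intervals still partition $\mathbb Z$. All these blocks are followed by the
same $2r$ letters. So the list of the $h$-blocks that start in a translated
interval depends only on $a$. This list is non-empty, and we call it
$\psi(a)$.

If $y\in Y_h$, then $h(y)=\varphi\sigma^{j_0}(y')$ with $y'$ legal. By
($*$), $y$ has the same factors as the uniformly recurrent morphic word
$\psi(d)$.

Take $N$ from Lemma~\ref{list}.(b) for this $j_0$. Choose
$n\ge\max(N,2r+1)$ so that two different sets $Y_h$ have no common factor
of length $n-1$. By compactness, there is $n'\ge n$ such that, if $w$
encounters all the factors of length $n'$ of a word $y\in B^{\mathbb Z}$,
then each factor of length $n$ of $y$ occurs in a word of $Y$. Consecutive
factors overlap in $n-1$ letters, so $y$ is then $n$-close to a single
$Y_h$.

Let $P$ consist of the patterns $\hat u_i$ of Lemma~\ref{list} and of the
words of length $n'$ over $B$ that $w$ avoids. Then $w$ avoids $P$. Suppose
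that $y\in B^{\mathbb Z}$ avoids $P$. Then $y$ is $n$-close to some $Y_h$,
so $h(y)$ is $N$-legal. If $h(y)$ were not legal, then
Lemma~\ref{list}.(b) and ($*$) would show that $y$ has a factor
$\psi(v_i)$, and so encounters $\hat u_i$. Hence $y\in Y_h$.

Let $p$ be obtained from $P$ by Lemma~\ref{merge}. Every preimage of $w$
avoids $p$, because $w$ does. Conversely, a recurrent infinite word $x$
over $B$ that avoids $p$ avoids $P$. Being recurrent, $x$ has the same
factors as a bi-infinite word, and this word lies in some $Y_h$. So $x$ is
a preimage of $w$, and its set of factors is one of finitely many of the
required form. Finally, if $p$ were avoidable over $k-1$ letters, a
recurrent word over $k-1$ letters would avoid it and would be a preimage of
$w$. Thus $\lambda(p)=k$.
\end{proofof}

%%%%%%%%%%%%%%%%%%%%%
\section{Words of low complexity}\label{sec:low}
%%%%%%%%%%%%%%%%%%%%%

We use reduced Rauzy graphs, together with patterns with constants as in
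Cassaigne's algorithm for morphic words~\cite{Cassaigne}. The idea is that
the constraints look the same at two different scales, so that the passage
from one scale to the other can be iterated.

\medskip

\begin{proofof}{Theorem~\ref{converse}}
Let $x$ have low complexity and avoid the finite set $S$. We may replace
$x$ by a uniformly recurrent word whose factors occur in $x$. If $S$ has no
pattern, then a periodic word avoids $S$. Otherwise, let $L$ be the largest
length of a pattern of $S$. A word that avoids $S$ has no $L$-th power, so
$x$ is aperiodic. There is $b$ such that $C_x(n+1)-C_x(n)\le b$ for
infinitely many $n$. We only consider such $n$ that exceed the lengths of
the forbidden factors.

\emph{The graph.} A factor $u$ of $x$ is \emph{left special} if $au$ is a
factor of $x$ for at least two letters $a$. The vertices of the graph $G_n$
are the left special factors of length $n$. An edge is a factor $e$ of $x$
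with exactly two occurrences of vertices, as a prefix and as a suffix. It
goes from the former to the latter. An edge is determined by its suffix of
length $n+1$. So $G_n$ has at most $b$ vertices and at most $2b$ edges.

Regard the edges as letters, and let $\gamma_n(e)$ be $e$ without its last
$n$ letters. For a bi-infinite path $y$, the word $\gamma_n(y)$ is
$(x,n+1)$-legal, so it contains no forbidden factor. Its block boundaries,
or \emph{cuts}, are exactly the positions where a vertex starts. Call $y$
\emph{good} if $\gamma_n(y)$ avoids $S$. A bi-infinite word with the same
factors as $x$ gives a good path that uses every edge.

Call $y$ \emph{tame} if any $b$ consecutive edges of $y$ have an image of
length greater than $n/L$. Good paths are tame. Indeed, $b$ consecutive
edges visit some vertex twice, and two occurrences of a word of length $n$
at distance at most $n/L$ give an $L$-th power.

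\emph{Templates.} A \emph{template} is a word $T$ of length at most
$L(bL+3)$ whose symbols are edges of $G_n$ or variables of the patterns of
$S$. Let $\gamma_n$ fix the variables. Call $T$ \emph{bad} if
$\gamma_n(T)$, with its variables treated as letters, encounters a pattern
of $S$. An \emph{instance} of $T$ is obtained by replacing each variable,
consistently, by a non-empty word of edges.

We claim that a tame path $y$ is good if and only if it contains no
instance of a bad template. If it contains one, then clearly $\gamma_n(y)$
encounters a pattern of $S$. Conversely, suppose that $\gamma_n(y)$ has a
factor $h(p)$ with $p\in S$. Consider an occurrence of $h(X)$, where $X$ is
a variable of $p$. The cuts at offsets between $0$ and $|h(X)|-n$, and the
edges between these cuts, depend only on the word $h(X)$. If there are at
least two such cuts, write $h(X)=\alpha_X\gamma_n(y_X)\beta_X$, where $y_X$
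is the path from the first to the last of them.

Take the shortest subpath of $y$ that covers $h(p)$. At each occurrence of
a variable $X$ in $p$, replace the corresponding copy of $y_X$, if it is
defined, by the symbol $X$. Let $T$ be the result. An occurrence of $h(X)$
meets at most $bL+2$ of the remaining edges: one that starts before it, one
that starts at the last of the above cuts, and, by tameness, at most $bL$
that start at a larger offset. So $T$ is a template, and $y$ contains an
instance of $T$. It is bad, because $\gamma_n(T)$ contains the image of $p$
under the morphism that maps $X$ to $\alpha_XX\beta_X$ if $y_X$ is defined,
and to $h(X)$ otherwise. This proves the claim.

\emph{Two scales.} Number the vertices and the edges of $G_n$. The set of
good paths is determined by the numbered graph, the set of paths of $b$
edges whose image is longer than $n/L$, and the set of bad templates. These
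data take finitely many values. So we can fix $n$ and find arbitrarily
large $n'$ with the same data. Let $\mathcal P$ be their common set of good
paths.

A prefix of a left special factor is left special. Hence each edge $a$ of
$G_{n'}$ determines a non-empty path $\tau(a)$ of $G_n$ with
$\gamma_{n'}(a)=\gamma_n\tau(a)$, and the morphism $\tau$ maps paths to
paths. Through the numbering, $\tau$ is a morphism on a single alphabet,
and $\tau(\mathcal P)\subseteq\mathcal P$.

Call $a$ \emph{long} if $|\gamma_{n'}(a)|>n'/(bL)$. By tameness, any $b$
consecutive letters of a word of $\mathcal P$ include a long one. Since $x$
is uniformly recurrent, we can take $n'$ so large that $\tau(a)$ contains
every letter twice whenever $a$ is long. Fix a long letter $a$, write
$\tau(a)=\alpha a\beta$ with $\beta$ non-empty, and put
\[
z=a\,\beta\,\tau(\beta)\,\tau^2(\beta)\cdots.
\]
The word $z$ is morphic: extend $\tau$ by $a'\mapsto a'\beta$ for a new
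letter $a'$, iterate on $a'$, and rename $a'$ as $a$. Every factor of $z$
occurs in $\tau^j(a)$ for all large $j$, and $\tau^j(a)$ occurs in a word
of $\mathcal P$. So $\gamma_n(z)$ avoids $S$. Moreover, for fixed $j$,
every factor of $z$ occurs in a word of $\tau^{j+1}(\mathcal P)$. In these
words, $\tau^j(a)$ occurs with gaps bounded in terms of $j$. Thus $z$ is
uniformly recurrent, and $\gamma_n(z)$ is the required word.
\end{proofof}

%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{main} is a one-dimensional counterpart of Mozes'
theorem~\cite{Mozes} that local rules can enforce two-dimensional
substitutions. Local rules cannot force aperiodicity on a line, but one
pattern can, because it acts at every scale.

Our proofs use compactness, and we give no bound on the length of the
patterns. So we ask how short they can be in terms of the morphisms that
generate $w$, starting with the Tribonacci word. We also do not know
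whether low complexity is needed in Corollary~\ref{iff} when all the
patterns are doubled. Does every word that is characterized by finitely
many doubled patterns and factors have the same factors as a morphic word?

\end{document}
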